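\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SN}{\mathcal{S}_N}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\MP}{\textbf{MP}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Tr}{Tr}

\title{\bf An intrinsic principal eigenvalue and the Maximum Principle
for degenerate elliptic operators without structure conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a homogeneous degenerate elliptic operator satisfies the
Maximum Principle on a compact set if and only if a generalized principal
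eigenvalue, defined by piecewise quadratic supersolutions on that set, is
positive. The operator is only assumed to be lower semicontinuous. This
removes from a theorem of Berestycki, Capuzzo Dolcetta, Porretta and Rossi
the continuity hypotheses, the structure condition of the comparison theory
and the need to extend the operator outside the domain. Without homogeneity,
we characterize the Maximum Principle by a converse of the sweeping
principle. For a class containing all linear and all uniformly elliptic
operators, a single polynomial supersolution suffices. In the linear case,
the eigenvalue is the lower limit of the classical principal eigenvalues of
nearby uniformly elliptic problems. We also answer in the negative the
question of those authors on the equality of two earlier notions of
principal eigenvalue.
\end{abstract}

\section{Introduction}

The subject of this paper is the relation between the Maximum Principle and
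the existence of positive strict supersolutions for an operator
$F[u]=F(x,u,Du,D^2u)$ whose ellipticity may degenerate. We look for a
necessary and sufficient condition that involves $F$ only on the set where
the problem is posed, and that remains valid when viscosity sub and
supersolutions cannot be compared. Comparison can already fail for linear
operators with continuous coefficients.

Let $K\subset\R^N$ be a nonempty compact set, the main case being the closure
of a bounded domain $\Om$. We write $\SN$ for the space of symmetric
$N\times N$ matrices and $USC(K)$ for the set of real-valued upper
semicontinuous functions on $K$.

\begin{definition}\label{def:MP}
A function $u\in USC(K)$ is a \emph{subsolution} for $F$ on $K$ if
$F[\vp](x)\le0$ whenever $x\in K$, $u(x)>0$, and $\vp$ is a $C^2$ function
near $x$ with $\vp(x)=u(x)$ and $\vp\ge u$ in a neighbourhood of $x$ in $K$.
We say that $F$ satisfies \MP\ on $K$ if all subsolutions are nonpositive.
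\end{definition}

For $K=\ol\Om$ this is the property studied by H.~Berestycki, I.~Capuzzo
Dolcetta, A.~Porretta and L.~Rossi in \cite{BCPR}. They consider viscosity
subsolutions of the Dirichlet problem, with the boundary condition relaxed to
$\min(u,F[u])\le0$ as in \cite[Section 7]{CIL}. These are subsolutions in the
above sense. Conversely, if $u$ is as in Definition \ref{def:MP}, then $u^+$
is a subsolution of the Dirichlet problem, provided $F(x,0,0,X)\le0$ for
$X\ge0$, which is the case in \cite{BCPR}.

We first review what is known. For uniformly elliptic linear operators,
Berestycki, Nirenberg and Varadhan \cite{BNV} characterized the Maximum
Principle in general bounded domains by the sign of an eigenvalue defined
through positive supersolutions. Birindelli and Demengel \cite{BD} carried
this idea over to a class of nonlinear operators, homogeneous of degree
$\alpha$, by means of
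$$\ol\lambda_1(F,\Om):=\sup\{\lambda\ :\ \exists\phi,\ \inf_\Om\phi>0,\
F[\phi]\ge\lambda\phi^\alpha\text{ in }\Om\}.$$
Here $\phi$ is a lower semicontinuous viscosity supersolution. To allow for
arbitrary degeneracy, the authors of \cite{BCPR} introduced
$$\mu_1(F,\Om):=\sup\{\lambda\ :\ \exists\Om'\supset\ol\Om\text{ open},\
\exists\phi>0,\ F[\phi]\ge\lambda\phi^\alpha\text{ in }\Om'\}.$$
Their main result \cite[Theorem 1.3]{BCPR} is that \MP\ holds on $\ol\Om$ if
and only if $\mu_1(F,\Om)>0$. It requires $F$ to be defined and continuous
for $x$ in a neighbourhood of $\ol\Om$, and to be degenerate elliptic and
homogeneous of degree $\alpha>0$. It also requires two further hypotheses.
The first, called (H3), is the continuity of $F$ in $r$, uniformly in
$(x,p,X)$. The second, called (H4), is the structure condition of \cite{CIL}:
for bounded $r$, there is a modulus $\omega$ such that
\begin{equation}\label{eq:H4}
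F(y,r,\sigma(x-y),Y)-F(x,r,\sigma(x-y),X)\le\omega(\sigma|x-y|^2+|x-y|)
\end{equation}
whenever $\sigma>0$ and
$-3\sigma\left(\begin{smallmatrix}I&0\\0&I\end{smallmatrix}\right)\le
\left(\begin{smallmatrix}X&0\\0&-Y\end{smallmatrix}\right)\le
3\sigma\left(\begin{smallmatrix}I&-I\\-I&I\end{smallmatrix}\right)$.

That paper asks for an intrinsic characterization, and specifically whether
$\mu_1=\ol\lambda_1$ under (H4). It also suggests that (H4) might be relaxed.
Later work includes the study of truncated Laplacians by Birindelli, Galise
and Ishii \cite{BGI} and a sufficient condition for cooperative systems by
Capuzzo Dolcetta and Vitolo \cite{CDV}. To our knowledge, the theorem of
\cite{BCPR} has remained the most general characterization for scalar
operators with arbitrary degeneracy.

We shall see that $\ol\lambda_1$ does not characterize \MP\ even under (H4),
and that $\mu_1$ does not characterize it without (H4). In both cases there
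are too many viscosity supersolutions. We therefore keep the set $K$ fixed
and reduce the class of admissible functions. Set
$F_\lambda(x,r,p,X):=F(x,r,p,X)-\lambda r^\alpha$.

\begin{definition}\label{def:nu}
A positive function $\phi\in C(K)$ is \emph{strict} for $F$ at $x\in K$ if
there are finitely many polynomials $P_1,\dots,P_k$ of degree at most $2$
such that $\phi=\min_iP_i$ in a neighbourhood of $x$ in $K$, and
$$P_i(x)=\phi(x),\qquad F[P_i](x)>0,\qquad i=1,\dots,k.$$
We define
$$\nu_1(F,K):=\sup\{\lambda\in\R\ :\ \exists\phi\in C(K),\ \phi>0,\
\phi\text{ is strict for }F_\lambda\text{ at every }x\in K\}.$$
\end{definition}

\subsection{Hypotheses and main results}

No regularity is imposed on $K$, which may have empty interior. For
$F:K\times(0,\infty)\times\R^N\times\SN\to\R$ we consider the following
conditions:
\begin{itemize}
\item[(H0)] $F$ is lower semicontinuous;
\item[(H1)] $F(x,r,p,X+Y)\le F(x,r,p,X)$ whenever $Y\ge0$;
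\item[(H2)] there is $\alpha\in\R$ such that
$F(x,\tau r,\tau p,\tau X)=\tau^\alpha F(x,r,p,X)$ for all $\tau>0$.
\end{itemize}
The ellipticity (H1) is what makes Definition \ref{def:MP} consistent with
the classical notion of subsolution, but our proofs use it only in Section
\ref{sec:equiv}.

\begin{theorem}\label{thm:main}
Assume (H0) and (H2). Then $F$ satisfies \MP\ on $K$ if and only if
$\nu_1(F,K)>0$. More generally, for $\lambda\in\R$, the operator $F_\lambda$
has a subsolution $U\ge0$, $U\not\equiv0$, on $K$ if and only if
$\lambda\ge\nu_1(F,K)$.
\end{theorem}

Thus (H3), (H4) and the extension of $F$ are dropped, and continuity is
weakened to (H0). Applying Theorem \ref{thm:main} and \cite[Theorem
1.3]{BCPR} to $F-\lambda|r|^{\alpha-1}r$ for each $\lambda$, we get
\begin{equation}\label{eq:mu=nu}
\mu_1(F,\Om)=\nu_1(F,\ol\Om)\quad\text{under the hypotheses of \cite{BCPR}}.
\end{equation}
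This is an intrinsic formula for $\mu_1$.

Homogeneity can be dropped as well. One supersolution is then not enough: for
$F[u]=u(1-u)$ the constant $1/2$ is strict, while the constant $1$ violates
\MP. The classical substitute is the sweeping principle, usually attributed
to Serrin, which uses a continuous family of supersolutions. We show that
such a family exists whenever \MP\ holds.

\begin{theorem}\label{thm:sweep}
Assume only (H0). Then $F$ satisfies \MP\ on $K$ if and only if, for all
$0<\ell<L$, there is a continuous path $[0,1]\ni t\mapsto\phi_t\in C(K)$ such
that
$$0<\phi_t\le L,\qquad\phi_0\equiv L,\qquad\phi_1<\ell,$$
and each $\phi_t$ is strict for $F$ at every point where $\phi_t<L$.
\end{theorem}

Two further results describe $\nu_1$ in classical terms. Theorem
\ref{thm:poly} shows that, for a class containing all linear and all
uniformly elliptic homogeneous operators, \MP\ is equivalent to the existence
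of a polynomial $P$ with $P>0$ and $F[P]>0$ on $K$. Theorem \ref{thm:linear}
shows that a linear operator with continuous coefficients satisfies \MP\ if
and only if all sufficiently close smooth, uniformly elliptic problems
satisfy the classical Maximum Principle.

The proofs do not use the doubling of variables. They rest on Ishii's version
of Perron's method \cite{Ishii,CIL}, run in a class of supersolutions for
which comparison is immediate. The idea of using a restricted class, together
with a Dini-type argument in the local modification step, comes from the
stochastic Perron method of Bayraktar and S\^irbu \cite{BS}. There is also a
close analogy with complex analysis. Shcherbina \cite{Sh} and Pawlaschyk and
Shcherbina \cite{PS} used finite sequences of local cuts to show that
pseudoconcave subsets are the only obstruction to the existence, near a
compact set, of strictly plurisubharmonic functions or of $q$-convex
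functions with corners.

\subsection{Examples}

We list some operators covered by Theorem \ref{thm:main} and not by
\cite[Theorem 1.3]{BCPR}.

\medskip\noindent\emph{Linear and Isaacs operators with rough coefficients}

The theorem applies to
\begin{equation}\label{eq:lin}
F[u]=-\Tr(A(x)D^2u)-b(x)\cdot Du-c(x)u
\end{equation}
whenever $A\ge0$, $b$ and $c$ are continuous on $K$. No Lipschitz condition
on $\sqrt A$ or $b$ is needed. The same is true for an inf-sup of such
operators with bounded, equicontinuous coefficients.

\medskip\noindent\emph{Discontinuous operators}

Subsolutions of a locally bounded discontinuous operator are customarily
defined through its lower semicontinuous envelope. The envelope satisfies
(H0) and inherits (H1) and (H2). This covers bounded discontinuous
coefficients, as well as the normalized $p$-Laplacian and infinity Laplacian
multiplied by any bounded nonnegative weight.

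\medskip\noindent\emph{Diffusions vanishing to first order}

Let $F[u]=-xu''-\beta u'$ on $K=[0,1]$, with $\beta>0$, and let $j$ be the
first positive zero of the Bessel function $J_{\beta-1}$. Then
$\nu_1(F,K)=j^2/4$. Indeed, for $\lambda>0$, the function
$U_\lambda(x)=x^{(1-\beta)/2}J_{\beta-1}(2\sqrt{\lambda x})$ extends to an
entire solution of $F[U]=\lambda U$, positive at $0$. If $\lambda<j^2/4$ it
is positive on $K$, so $\nu_1\ge\lambda$ by \eqref{eq:smooth} below. If
$\lambda=j^2/4$ it vanishes at $1$. It is then a subsolution for $F_\lambda$
on $K$, because any test function at $0$ has $\vp'(0)\ge U_\lambda'(0)$.

\section{Limits of the earlier notions of principal eigenvalue}

Parts (i) and (ii) of the next statement answer the open problem of
\cite[Section 1.1]{BCPR}. Part (iii) shows that (H4) cannot be removed from
the theorem of \cite{BCPR} without changing the eigenvalue.

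\begin{proposition}\label{pro:ce}
In each of the following cases, \MP\ fails on $\ol\Om$ and
$\nu_1(F,\ol\Om)=0$.
\begin{itemize}
\item[(i)] $F[u]=\sqrt{x^+}\,u'$ and $\Om=(0,1)$.
\item[(ii)] $F[u]=x_1\partial_2u-x_2\partial_1u$ and $\Om\subset\R^2$ is the
open disc of radius $1$ centred at $(0,1)$.
\item[(iii)] $F[u]=-\sqrt{|x|}\,u'$ and $\Om=(0,1)$.
\end{itemize}
In cases (i) and (ii) all the hypotheses of \cite[Theorem 1.3]{BCPR} hold,
and $\mu_1(F,\Om)=0$ while $\ol\lambda_1(F,\Om)=+\infty$. In case (iii),
$\mu_1(F,\Om)=+\infty$.
\end{proposition}

\begin{proof}
Each operator has the form $-b(x)\cdot Du$ with $b(0)=0$ and $0\in\ol\Om$.
Hence the indicator function of $\{0\}$ is a subsolution, and $\nu_1\le0$ by
Theorem \ref{thm:main}. The choice $\phi\equiv1$ gives $\nu_1\ge0$. The
left-hand side of \eqref{eq:H4} equals $\sigma(b(x)-b(y))\cdot(x-y)$, which
is nonpositive in case (i) and zero in case (ii). In these cases (H4) holds,
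the other hypotheses are obvious, and $\mu_1=0$ by \eqref{eq:mu=nu}.

Now let $\lambda>0$ be arbitrary. In case (i), the function
$\phi=e^{2\lambda\sqrt x}\ge1$ solves $F[\phi]=\lambda\phi$ in $\Om$. In case
(ii), the polar angle $\theta\in(0,\pi)$ is smooth in $\Om$ and
$F=\partial_\theta$, so the same is true of $\phi=e^{\lambda\theta}$. Thus
$\ol\lambda_1=+\infty$ in both cases.

In case (iii), take $\phi(x)=\exp(-2\lambda\,\mathrm{sgn}(x)\sqrt{|x|})$. It
is continuous and positive, and $F[\phi]=\lambda\phi$ for $x\ne0$. Its right
derivative at $0$ is $-\infty$, so no $C^2$ function touches it from below
there. Hence $\phi$ is a viscosity supersolution in $\R$, and
$\mu_1=+\infty$.
\end{proof}

\begin{remark}
In case (ii) the domain and the coefficients are analytic, and the
supersolutions are bounded and smooth in $\Om$. The Fichera condition holds
exactly on the part of $\partial\Om$ where $x_1>0$. So the assumption of
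\cite[Theorem 4.4]{BCPR}, that this condition holds everywhere or nowhere on
each boundary component, cannot be omitted. Case (iii) is an extension to
$\R$ of an operator considered in \cite[Remark 1]{BCPR}. Contrary to what is
stated there, $\mu_1$ does not vanish for every extension.
\end{remark}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sweep}}

We begin with the Perron argument, in a form that will be used twice. Call a
nonempty family $\U$ of positive functions in $C(K)$ a \emph{Perron family}
if it has the following two properties.
\begin{itemize}
\item[(P1)] For $\phi,\psi\in\U$, some element of $\U$ is
$\le\min(\phi,\psi)$.
\item[(P2)] Let $\phi\in\U$, let $B$ be an open ball centred at $x_0\in K$,
let $P$ be a polynomial of degree at most $2$, and let $\delta>0$. Suppose
that
\begin{gather}
P>0\ \text{ and }\ F[P+s]>0\quad\text{on }K\cap\ol B,
\text{ for all }s\in[0,\delta],\label{eq:P2a}\\
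\phi<P\ \text{ on }K\cap\partial B,\qquad
\phi<P+\delta\ \text{ on }K\cap\ol B.\label{eq:P2b}
\end{gather}
Then some $\tilde\phi\in\U$ satisfies $\tilde\phi(x_0)\le P(x_0)$.
\end{itemize}

\begin{lemma}\label{lem:perron}
Assume (H0) and let $\U$ be a Perron family. Then $w:=\inf_{\phi\in\U}\phi$
is a subsolution on $K$. If $F$ satisfies \MP\ on $K$, then for every
$\ell>0$ there is $\phi\in\U$ with $\phi<\ell$ on $K$.
\end{lemma}

\begin{proof}
The function $w$ is nonnegative and upper semicontinuous. We first note that
\begin{equation}\label{eq:dini}
\begin{array}{c}
\text{if $E\subset K$ is compact, $f\in C(E)$ and $w<f$ on $E$,}\\
\text{then some $\phi\in\U$ satisfies $\phi<f$ on $E$.}
\end{array}
\end{equation}
Indeed, the relatively open sets $\{\phi<f\}$, $\phi\in\U$, cover $E$, and it
is enough to apply (P1) repeatedly to a finite subcover.

Suppose that $w$ is not a subsolution. Then there are $x_0\in K$ and a $C^2$
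function $\vp$ with $\vp(x_0)=w(x_0)>0$, $\vp\ge w$ near $x_0$ in $K$, and
$F[\vp](x_0)>0$. Let $T$ be the second order Taylor polynomial of $\vp$ at
$x_0$. By (H0), we can fix $\eta>0$ such that $Q:=T+2\eta|x-x_0|^2$ satisfies
$F[Q](x_0)>0$. By (H0) again and Taylor's formula, there are $s_0>0$ and a
ball $B=B_\rho(x_0)$ such that, on $K\cap\ol B$ and for $|s|\le s_0$,
$$Q+s>0,\qquad F[Q+s]>0,\qquad w\le Q-\eta|x-x_0|^2.$$
Choose $0<\sigma<\min(s_0,\eta\rho^2)$ and set $P:=Q-\sigma$,
$\delta:=2\sigma$. Then \eqref{eq:P2a} holds. Moreover $w<P$ on
$K\cap\partial B$ and $w<P+\delta$ on $K\cap\ol B$. Using \eqref{eq:dini} on
these two sets and then (P1), we find $\phi\in\U$ satisfying \eqref{eq:P2b}.
Now (P2) gives $w(x_0)\le P(x_0)=w(x_0)-\sigma$, which is absurd.

If \MP\ holds, then $w\equiv0$, and the last assertion is \eqref{eq:dini}
with $E=K$ and $f\equiv\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sweep}]
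Assume that the paths exist and that $u$ is a subsolution with $\max_Ku>0$.
Choose $0<\ell<\max_Ku<L$. The continuous function
$t\mapsto\max_K(u-\phi_t)$ is negative at $0$ and positive at $1$. Hence
there are $t$ and $x\in K$ such that $u\le\phi_t$ on $K$ and
$u(x)=\phi_t(x)$. Since $0<\phi_t(x)=u(x)<L$, the function $\phi_t$ is strict
at $x$. The polynomial $P_1$ of Definition \ref{def:nu} then touches $u$ from
above at $x$ and satisfies $F[P_1](x)>0$. This is a contradiction.

Conversely, assume \MP\ and fix $0<\ell<L$. Let $\mathcal A$ be the set of
$\phi\in C(K)$ with $0<\phi\le L$ that are strict wherever $\phi<L$. Let $\U$
be the set of functions that can be joined to the constant $L$ by a
continuous path in $\mathcal A$. By Lemma \ref{lem:perron}, it suffices to
show that $\U$ is a Perron family.

The set $\mathcal A$ is stable under taking the minimum of two functions.
Indeed, near a point where the two functions differ, the minimum coincides
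with the smaller one. At a point where they agree and are less than $L$, one
joins the two lists of polynomials. The minimum of two paths in $\mathcal A$
starting from $L$ is therefore another such path, and (P1) follows.

Let $\phi$, $B$, $P$, $\delta$ be as in (P2). For $s\in[0,\delta]$, set
$$\phi^s:=\begin{cases}\min(\phi,P+s)&\text{on }K\cap B,\\
\phi&\text{on }K\setminus B.\end{cases}$$
By the first inequality in \eqref{eq:P2b}, $\phi^s=\phi$ near
$K\cap\partial B$, so $\phi^s$ is continuous. By \eqref{eq:P2a} and the
argument just given, $\phi^s\in\mathcal A$. The map $s\mapsto\phi^s\in C(K)$
is continuous, and $\phi^\delta=\phi$ by the second inequality in
\eqref{eq:P2b}. Hence $\phi^0\in\U$, and $\phi^0(x_0)\le P(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\nu_1(F,K)>0$, there is a positive $\phi\in C(K)$ which is strict for $F$
at every point. Suppose that a subsolution $u$ is positive somewhere. Then
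$\tau:=\max_Ku/\phi$ is positive and is attained at some $x$. By (H2),
$u/\tau$ is a subsolution. It is touched from above at $x$ by the polynomial
$P_1$ associated with $\phi$ at $x$, which contradicts $F[P_1](x)>0$.

Conversely, assume \MP. Theorem \ref{thm:sweep} provides a positive function
$\phi:=\phi_1<\ell<L$, which is thus strict for $F$ at every point of $K$.
Fix $x\in K$, with associated polynomials $P_i$. By (H0), there are
$\lambda_x>0$ and a relatively open neighbourhood $V_x$ of $x$ in $K$ on which
$$\phi=\min_iP_i,\qquad F[P_i]>\lambda_xP_i^\alpha\quad\text{for all }i.$$
At any $y\in V_x$ we may discard the polynomials with $P_i(y)>\phi(y)$, and
we see that $\phi$ is strict for $F_{\lambda_x}$ at $y$. Finitely many sets
$V_x$ cover $K$. The least of the corresponding numbers $\lambda_x$ is a
positive lower bound for $\nu_1(F,K)$.

Finally, $F_\lambda$ satisfies (H0) and (H2), and
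$\nu_1(F_\lambda,K)=\nu_1(F,K)-\lambda$. Since the positive part of a
subsolution is a subsolution, the last assertion follows from the first.
\end{proof}

\begin{remark}
Let $\psi$ be of class $C^2$ near $K$, with $\psi>0$ and $F_\lambda[\psi]>0$
on $K$. The first paragraph of the above proof, with $\psi$ itself as test
function, shows that $F_\lambda$ satisfies \MP. Hence, under (H0) and (H2),
every $\psi$ which is $C^2$ near $K$ and positive on $K$ satisfies
\begin{equation}\label{eq:smooth}
\nu_1(F,K)\ge\min_K\frac{F[\psi]}{\psi^\alpha}.
\end{equation}
\end{remark}

\section{Equivalence between $\nu_1$ and classical notions}\label{sec:equiv}

It is natural to ask whether \eqref{eq:smooth} is sharp. In general it is
not, so the corners allowed in Definition \ref{def:nu} are needed. Consider
$$F[u]=|u'|-2xu',\qquad K=[-1,1].$$
The function $\min(2-x,2+x)$ is strict at every point, so \MP\ holds and
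$\nu_1>0$. On the other hand, a $C^1$ function with $F[\psi]>0$ on $K$ would
satisfy $\psi'(-1)>0>\psi'(1)$. It would then have a critical point, at which
$F[\psi]=0$. In this section we give a condition under which the corners can
be rounded off, and then apply it to linear operators.

\subsection{Operators with polynomial supersolutions}

The condition is the following.
\begin{itemize}
\item[(C)] Let $x\in K$, $r>0$, $\theta\in(0,1)$, and let $(p_0,X_0)$,
$(p_1,X_1)\in\R^N\times\SN$ satisfy $q:=p_1-p_0\ne0$. Setting
$(p_\theta,X_\theta):=(1-\theta)(p_0,X_0)+\theta(p_1,X_1)$, one has
$$\sup_{t\ge0}F(x,r,p_\theta,X_\theta-t\,q\otimes q)\ge
\min_{i=0,1}F(x,r,p_i,X_i).$$
\end{itemize}
It involves no regularity in $x$. It holds if, for each $(x,r)$, either $F$
is concave in $(p,X)$, or $F(x,r,p,X-t\,q\otimes q)\to+\infty$ as
$t\to+\infty$ for all $p$, $X$ and $q\ne0$. The first alternative includes
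all linear operators, their infima, and minus the sum of the $k$ largest
eigenvalues of the Hessian. The second includes all uniformly elliptic
operators, with no convexity assumption, and minus the sum of the $k$
smallest eigenvalues with arbitrary lower order terms.

\begin{theorem}\label{thm:poly}
If (H0)--(H2) and (C) hold, then
$$\nu_1(F,K)=\sup\Big\{\min_K\frac{F[P]}{P^\alpha}\ :\
P\text{ is a polynomial},\ P>0\text{ on }K\Big\}.$$
In particular, \MP\ holds if and only if some polynomial satisfies $P>0$ and
$F[P]>0$ on $K$.
\end{theorem}

The proof uses the regularized minimum, a device going back to Richberg
\cite{Ri} and developed for convex equations by Harvey, Lawson and Pli\'s
\cite{HLP}. To do without convexity, we first make the two graphs cross
transversally. The regularization then creates a large negative rank-one term
in the Hessian, which is the term appearing in (C).

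Given a compact set $E\subset K$, we call $\psi$ \emph{admissible on $E$} if
it is $C^\infty$ in an open neighbourhood of $E$ in $\R^N$, positive on $E$,
and satisfies $F[\psi]>0$ on $E\cap\{\psi\le1\}$.

\begin{lemma}\label{lem:glue}
Assume (H0), (H1) and (C). Let $V\supset E$ be open, let
$\psi_0,\psi_1\in C^\infty(V)$ be admissible on $E$, and let $\e>0$. Then
there is $\psi\in C^\infty(V)$, admissible on $E$, such that
$\psi\le\min(\psi_0,\psi_1)$ in $V$ and $\psi=\psi_0$ in
$\{\psi_1>\psi_0+\e\}$.
\end{lemma}

\begin{proof}
Fix $0<s_0<\min_E\psi_1$. By (H0), the set
$$\{(x,s)\in E\times[0,s_0]\ :\ \psi_1(x)-s\le1,\ F[\psi_1-s](x)\le0\}$$
is compact, and it contains no point with $s=0$. So $\psi_1-s$ is admissible
on $E$ for all small $s>0$. By Sard's theorem, we can choose such an
$s<\e/2$ which is a regular value of $\psi_1-\psi_0$. We replace $\psi_1$ by
$\psi_1-s$ and set $g:=\psi_1-\psi_0$. Now $Dg\ne0$ on $\{g=0\}$, and it is
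enough to find an admissible $\psi\le\min(\psi_0,\psi_1)$ that equals
$\psi_0$ in $\{g>\e/2\}$.

Let $h$ be the convolution of $z\mapsto\min(z,0)$ with a smooth even
probability density that is positive in $(-1,1)$ and zero elsewhere. Then
$h(z)\le\min(z,0)$, with equality for $|z|\ge1$. Moreover $h''<0$ in
$(-1,1)$, and $h'$ is a homeomorphism from $(-1,1)$ onto $(0,1)$. For
$0<\delta<\e/2$, set
$$\psi^\delta:=\psi_0+\delta\,h(g/\delta).$$
These functions are at most $\min(\psi_0,\psi_1)$, converge uniformly to it
as $\delta\to0$, and equal $\psi_0$ in $\{g>\e/2\}$. In particular they are
positive on $E$ for small $\delta$. With $\theta:=h'(g/\delta)\in[0,1]$ and
$\kappa:=-\delta^{-1}h''(g/\delta)\ge0$, we have
\begin{align*}
D\psi^\delta&=(1-\theta)D\psi_0+\theta D\psi_1,\\
D^2\psi^\delta&=(1-\theta)D^2\psi_0+\theta D^2\psi_1-\kappa\,Dg\otimes Dg.
\end{align*}

We claim that $\psi^\delta$ is admissible for small $\delta$. If not, there
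are $\delta_n\to0$ and $x_n\in E$ with $\psi^{\delta_n}(x_n)\le1$ and
$F[\psi^{\delta_n}](x_n)\le0$. Let $\theta_n$, $\kappa_n$ be the
corresponding values of $\theta$, $\kappa$. Along a subsequence,
$x_n\to x\in E$ and $\theta_n\to\bar\theta\in[0,1]$. Set
$$r:=\min(\psi_0,\psi_1)(x)\in(0,1],\quad p_i:=D\psi_i(x),\quad
X_i:=D^2\psi_i(x),\quad q:=Dg(x).$$
If $t\ge0$ satisfies $t\le\kappa_n$ for all large $n$, then by (H1) we may
replace $\kappa_n$ by $t$ in the inequality $F[\psi^{\delta_n}](x_n)\le0$.
Passing to the limit with (H0), we obtain
\begin{equation}\label{eq:limit}
F(x,r,p_{\bar\theta},X_{\bar\theta}-t\,q\otimes q)\le0.
\end{equation}

If $\bar\theta=0$, then $g(x_n)>-\delta_n$ for large $n$, so $g(x)\ge0$ and
$r=\psi_0(x)$. Then \eqref{eq:limit} with $t=0$ contradicts the admissibility
of $\psi_0$. If $\bar\theta=1$, we find in the same way that $r=\psi_1(x)$,
and we contradict the admissibility of $\psi_1$.

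If $0<\bar\theta<1$, then $g(x_n)/\delta_n$ converges to a point of $(-1,1)$.
It follows that $\kappa_n\to+\infty$, so \eqref{eq:limit} holds for all
$t\ge0$. It also follows that $g(x)=0$. Hence $q\ne0$ and
$r=\psi_0(x)=\psi_1(x)\le1$, so that $F(x,r,p_i,X_i)>0$ for $i=0,1$. This
contradicts (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
One inequality is \eqref{eq:smooth}. For the other, let
$\lambda<\nu_1(F,K)$. The operator $F_\lambda$ satisfies (H0), (H1), (C) and
\MP. After renaming it $F$, we have to find a polynomial with $P>0$ and
$F[P]>0$ on $K$.

Let $\U$ consist of the restrictions to $K$ of the functions admissible on
$K$. It contains the constant $2$, and Lemma \ref{lem:glue} with $E=K$ gives
(P1). Let $\phi$, $B$, $P$ be as in (P2), with $\phi$ admissible on $K$.
Choose $\e>0$ such that $P>\phi+\e$ on $K\cap\partial B$, and apply Lemma
\ref{lem:glue} with $E=K\cap\ol B$, $\psi_0=\phi$ and $\psi_1=P$. The
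resulting function $\psi$ equals $\phi$ in an open neighbourhood of
$K\cap\partial B$ in $\R^N$. The function equal to $\psi$ in $B$ and to
$\phi$ outside $B$ is therefore smooth near $K$ and admissible on $K$. Its
value at $x_0$ is at most $P(x_0)$. This proves (P2).

By Lemma \ref{lem:perron}, some admissible $\psi$ is less than $1$ on $K$. So
$\psi>0$ and $F[\psi]>0$ on all of $K$. By (H0) and compactness, these
inequalities persist under perturbations that are small on $K$ together with
their first and second derivatives. We conclude by multiplying $\psi$ by a
cut-off function equal to $1$ near $K$, and approximating the product by
polynomials in the $C^2$ norm on a ball containing $K$.
\end{proof}

\subsection{The linear case}

Let $F$ be given by \eqref{eq:lin}, with $a:=(A,b,c)$ continuous on $K$ and
$A\ge0$. It is shown in \cite[Proposition 2.1]{BCPR} that the limit of the
principal eigenvalues of $F-\e\Delta$ does not characterize \MP. We prove
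that one recovers $\nu_1$ by taking all uniformly elliptic approximations
into account.

Fix any bounded, uniformly continuous extension of $a$ to $\R^N$ with
$A\ge0$, and write $|a|:=\max(\|A\|,|b|,|c|)$. A
\emph{$\delta$-approximation} is a pair $(F',\Om')$ such that:
\begin{itemize}
\item $\Om'$ is a smooth open set with $K\subset\Om'\subset K+B_\delta$;
\item $F'$ is a uniformly elliptic linear operator whose coefficients $a'$
are smooth and satisfy $|a'-a|\le\delta$ in $\R^N$.
\end{itemize}
Let $\lambda_1(F',\Om')$ be the classical Dirichlet principal eigenvalue. If
$\Om'$ is disconnected, this means the least of the principal eigenvalues of
its components. Let $\Lambda_\delta$ be the infimum of $\lambda_1(F',\Om')$
over all $\delta$-approximations. It is a real number, not less than
$-\sup c-\delta$.

\begin{theorem}\label{thm:linear}
With $\mathcal M(K)$ the set of Borel probability measures on $K$,
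\begin{equation}\label{eq:DV}
\nu_1(F,K)=\min_{m\in\mathcal M(K)}\
\sup_{0<\phi\in C^\infty(\R^N)}\int_K\frac{F[\phi]}{\phi}\,dm.
\end{equation}
Moreover, $\Lambda_\delta\le\nu_1(F,K)$ for every $\delta>0$, and
$\Lambda_\delta\to\nu_1(F,K)$ as $\delta\to0^+$. In particular, $F$ satisfies
\MP\ on $K$ if and only if, for some $\delta>0$, every $\delta$-approximation
has a positive principal eigenvalue.
\end{theorem}

Formula \eqref{eq:DV} extends that of Donsker and Varadhan \cite{DV}. Once
Theorem \ref{thm:poly} is available, it follows from their logarithmic
substitution and minimax argument.

\begin{proof}
Write $\nu_1=\nu_1(F,K)$ and
$$G(a,p,X):=-\Tr(AX)-Ap\cdot p-b\cdot p-c,$$
so that $e^{-v}F[e^v]=G(a,Dv,D^2v)$. The function $G$ is linear in $a$, and
it is concave in $(p,X)$ when $A\ge0$. By Theorem \ref{thm:poly} and
\eqref{eq:smooth},
$$\nu_1=\sup_{v\in C^\infty(\R^N)}\ \min_{m\in\mathcal M(K)}
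\int_KG(a,Dv,D^2v)\,dm.$$
The integral is concave in $v$. It is affine and continuous in $m$, which
ranges over a weak-$*$ compact convex set. Under these conditions, Ky Fan's
minimax theorem \cite{Fan} allows us to exchange the supremum and the
minimum. This gives \eqref{eq:DV}.

Next, let $\lambda<\nu_1$, and take a polynomial with $P>0$ and
$F[P]>\lambda P$ on $K$. For small $\delta$, every $\delta$-approximation
satisfies $P>0$ and $F'[P]>\lambda P$ on $\ol{\Om'}$. In each component of
$\Om'$, a multiple of $P$ touches the principal eigenfunction from above at
an interior point. Evaluating $F'$ there yields
$\lambda_1(F',\Om')>\lambda$. Thus
$\liminf_{\delta\to0^+}\Lambda_\delta\ge\nu_1$.

We now fix $\delta>0$ and prove that $\Lambda_\delta\le\nu_1$. We may assume
that $\nu_1<+\infty$. The approximation will be built from a minimizer $m$ in
\eqref{eq:DV}. Choose $0<\e<\delta$ such that $|a(x)-a(y)|\le\delta$ for
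$|x-y|\le\e$. Let $\rho$ be a smooth probability density supported in $B_\e$,
and define the smooth functions
$$M(y):=\int_K\rho(y-x)\,dm(x),\qquad
\hat a(y):=\int_K\rho(y-x)\,a(x)\,dm(x).$$
They vanish outside $K+\ol B_\e$, and they satisfy $\int M=1$ and
$|\hat a-Ma|\le\delta M$. Given $v\in C^\infty(\R^N)$, set
$v_\rho(x):=\int\rho(y-x)v(y)\,dy$. The choice of $m$, Jensen's inequality
and the linearity of $G$ in $a$ give
\begin{equation}\label{eq:jensen}
\begin{split}
\nu_1&\ge\int_KG(a,Dv_\rho,D^2v_\rho)\,dm\\
&\ge\int_K\int\rho(y-x)\,G(a(x),Dv(y),D^2v(y))\,dy\,dm(x)
=\int G(\hat a,Dv,D^2v)\,dy.
\end{split}
\end{equation}

Take a smooth open set $\Om'$ with $K+\ol B_\e\subset\Om'\subset K+B_\delta$,
and $\zeta\in C_c^\infty(\Om')$ equal to $1$ on $K+\ol B_\e$. Take also
smooth coefficients $\tilde a=(\tilde A,\tilde b,\tilde c)$ with
$|\tilde a-a|\le\delta$ and $\tilde A\ge\gamma I$ for some $\gamma>0$.
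Integrating the second order term by parts, we get
\begin{equation}\label{eq:parts}
\int\zeta^2G(\tilde a,Dv,D^2v)\,dy\le
\int_{\Om'}\big(C_0|\zeta||Dv|-\gamma\zeta^2|Dv|^2+C_0\big)\,dy\le C_1,
\end{equation}
with $C_0$ and $C_1$ independent of $v$. For $\eta>0$, let $F'$ be the
operator with coefficients
$$a':=\frac{\hat a+\eta\tilde a}{M+\eta}.$$
These are smooth, with $|a'-a|\le\delta$ and
$A'\ge\eta\gamma(\max M+\eta)^{-1}I$. So $(F',\Om')$ is a
$\delta$-approximation. Furthermore,
$$(M+\eta\zeta^2)\,a'=\hat a+\eta\zeta^2\tilde a\quad\text{in }\R^N,$$
because at each point either $\zeta=1$, or $M$ and $\hat a$ both vanish.
Hence \eqref{eq:jensen} and \eqref{eq:parts} yield
$$\int(M+\eta\zeta^2)\,G(a',Dv,D^2v)\,dy\le\nu_1+C_1\eta
\qquad\text{for all }v\in C^\infty(\R^N).$$
Let $\phi$ be equal, in each component of $\Om'$, to a positive principal
eigenfunction of $F'$. Choose $v\in C^\infty(\R^N)$ equal to $\log\phi$ near
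the support of $\zeta$. There we have
$G(a',Dv,D^2v)=F'[\phi]/\phi\ge\Lambda_\delta$, and therefore
$$\Lambda_\delta\Big(1+\eta\int\zeta^2\Big)\le\nu_1+C_1\eta.$$
Neither $\zeta$ nor $C_1$ depends on $\eta$. Letting $\eta\to0$ gives
$\Lambda_\delta\le\nu_1$.

It remains to prove the last assertion. If \MP\ holds, then $\nu_1>0$, and so
$\Lambda_\delta>0$ for small $\delta$. Conversely, suppose that all
$\delta$-approximations have a positive principal eigenvalue. Adding
$\delta/2$ to the coefficient $c'$ of a $\delta/2$-approximation produces a
$\delta$-approximation and lowers the eigenvalue by $\delta/2$. Hence
$\nu_1\ge\Lambda_{\delta/2}\ge\delta/2$, and \MP\ holds by Theorem
\ref{thm:main}.
\end{proof}

\end{document}
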